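\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\pen{\mathrm{pen}}
\def\KL{\mathrm{KL}}
\newcommand{\la}[1]{\langle #1\rangle}

\begin{document}

\title[Transition density of a noisy Markov chain]{Minimax rates and optimal adaptation for the transition density of a Markov chain observed with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary Markov chain is observed with an additive noise of known distribution, and its transition density is estimated on a compact set. We show that the rates of Lacour (2008) can be improved on the very classes for which they were derived, by a power of $n$ in several cases. The new estimator selects the shape of the frequency domain as well as its size. Lower bounds give the minimax rate, logarithms included, when the noise exponent $s$ is at most $1$, when the chain is less smooth than the noise, and in the Gaussian case. In the remaining cases the rate is found up to a power of $\ln n$. We also determine when adaptation is free for $s\le1$, and its exact price otherwise.
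\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe
\[
Y_i=X_i+\varepsilon_i,\qquad i=1,\dots,n+1,
\]
where $(X_i)$ is a real stationary Markov chain and the $\varepsilon_i$ are i.i.d., independent of the chain, with a known density. The target is the transition density $\Pi(x,y)=F(x,y)/f(x)$, where $F$ and $f$ are the densities of $(X_1,X_2)$ and $X_1$.

For independent $X_i$, recovering $f$ is the deconvolution problem; see Fan \cite{Fan}, Butucea and Tsybakov \cite{BT} and, in several dimensions, Comte and Lacour \cite{CL}. For the transition density, Cl\'emen\c con \cite{Cle} treats ordinary smooth noise and proves a lower bound on isotropic Besov classes. Lacour \cite{L1} builds an adaptive quotient estimator for ordinary smooth and supersmooth noises and chains. Her later estimator \cite{L2} reaches the isotropic rate with no smoothness of $f$, but excludes supersmooth noise. We know of no lower bound for this model outside the isotropic ordinary smooth case.

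Our purpose is to find the best rates on the classes of \cite{L1}. These classes are defined by a product weight in the frequency plane. The level sets of this weight are far from the squares used there as cut-off domains, and the loss is large. With the notation of Section 2, we replace
\[
n^{-\frac{2\Delta}{2\Delta+4\gamma+2}}\quad\text{by}\quad\Big(\frac{\ln n}{n}\Big)^{\frac{2\Delta}{2\Delta+2\gamma+1}}
\]
when the chain and the noise are ordinary smooth. When they are supersmooth with the same exponent, we replace $n^{-A/(A+2b)}$ by $n^{-A/(A+b)}$, up to logarithms. Thus, up to logarithms, $\Pi$ is estimated at the one-dimensional rate in both cases. There is no conflict with the lower bound of \cite{Cle}, which concerns a larger class.

That hyperbolic crosses suit mixed smoothness is well known in other models, see for instance \cite{BPP,Aka}. Here one estimator chooses among all staircase domains, by the method of Goldenshluger and Lepski \cite{GL}, and covers every regime. The lower bounds rest on a comparison of the hidden Markov model with an observed Markov chain, which remains accurate for perturbations without compact support.

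Section 2 contains the assumptions and Section 3 the estimator. The results are stated in Section 4, applied in Section 5 and proved in Section 6.

\section{Notations and Assumptions}

We write $H^*(\xi)=\int e^{-i\xi\cdot x}H(x)dx$ and $\la u=(1+u^2)^{1/2}$. Fix a compact interval $B$ of length $|B|>0$. In dimension $d\in\{1,2\}$, $\|\cdot\|$ and $\|\cdot\|_B$ are the norms of $L^2(\R^d)$ and $L^2(B^d)$, and $C_k=k+[0,1)^d$ for $k\in\mathbb Z^d$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$. Let $q$ be the density of the noise and $(\beta_k)$ the $\beta$-mixing coefficients of the chain.

\begin{description}
\item[A1] $|q^*(u)|\asymp\la u^{-\gamma}e^{-b|u|^s}$ on $\R$, where $s\ge0$, $b>0$, $\gamma\in\R$, and $\gamma>0$ if $s=0$.
\item[A2] The chain is stationary, and $f$ and $F$ are square integrable.
\item[A3] $\beta_k\le Mk^{-3}$ for all $k\ge1$.
\end{description}
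Assumption A3 is weaker than the mixing condition of \cite{L1}. For $R\ge0$, $A>0$ and $\Delta\in\R$, with $\Delta>1/2$ if $R=0$, put
\[
\omega(u)=\la u^{2\Delta}e^{2A|u|^R},\qquad w(u,v)=\omega(u)\omega(v).
\]
Let $\C$ be the class of chains that satisfy A2, A3 and
\[
\iint w|F^*|^2\le L,\qquad\int\omega|f^*|^2\le L,\qquad f\ge f_0>0\text{ on }B.
\]
The first two conditions are $F\in\mathbb A_{\Delta,R,A}(L)$ and $f\in\mathcal A_{\Delta,R,A}(L)$ in the notation of \cite{L1}. The last assumption serves only for lower bounds.
\begin{description}
\item[A4] For some $u_0\geq1$, $q^*$ is $C^1$ on $[u_0,\infty)$, and for each $m\ge2u_0$ there is a real $t_m$ such that, uniformly in $m$,
\[
|(e^{it_mu}q^*(u))'|\lesssim u^{(s-1)_+}|q^*(u)|,\qquad m/2\le u\le2m.
\]
If $R=s$, we require $t_m=0$.
\end{description}
It holds with $t_m=0$ for Laplace, Gamma, Gaussian and symmetric stable noises, and with $t_m=\ln m$ for the logarithm of a $\chi^2_1$ variable.

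\section{Estimation procedure}

We treat $f$ and $F$ together. For $d=1$, let $H=f$, $Q=q^*$ and $\Y_i=Y_i$. For $d=2$, let $H=F$, $Q=q^*\otimes q^*$ and $\Y_i=(Y_i,Y_{i+1})$. Define $\X_i$ in the same way.

\subsection{Frequency domains}
For $j\ge0$ let
\[
I_j=\begin{cases}\{u:\ j\le|u|^s<j+1\}&\text{if }s>0,\\ \{u:\ 2^j\le1+|u|<2^{j+1}\}&\text{if }s=0.\end{cases}
\]
A \emph{staircase} is a nonempty finite union $\Omega$ of blocks $I_j\times I_k$ that contains, with $I_j\times I_k$, all the $I_{j'}\times I_{k'}$ with $j'\le j$ and $k'\le k$. For $d=1$ it is a set $I_0\cup\dots\cup I_j$. Let $J(\Omega)$ be one plus the largest index that occurs, and
\[
V(\Omega)=\int_\Omega|Q|^{-2},\qquad a_k(\Omega)=\int_{\Omega\cap C_k}|Q|^{-1},\qquad W(\Omega)=\max_ka_k(\Omega)^2.
\]
The collection $\M_n$ of staircases with $V(\Omega)\le n$ is stable under intersection. We take $n$ large enough for it to be nonempty.

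\subsection{Estimation of $f$ and $F$}
For a bounded symmetric set $\Omega$, define $K_\Omega$ and $H_\Omega$ by $K_\Omega^*=\mathbf1_\Omega/Q$ and $H_\Omega^*=\mathbf 1_\Omega H^*$. Then
\[
\hat H_\Omega=\frac1n\sum_{i=1}^nK_\Omega(\cdot-\Y_i)
\]
has expectation $H_\Omega$. For $\Omega\in\M_n$ set
\begin{gather*}
\pen(\Omega)=\kappa\,\frac{V(\Omega)+J(\Omega)W(\Omega)}n,\\
\hat A(\Omega)=\max_{\Omega'\in\M_n}\Big(\|\hat H_{\Omega'}-\hat H_{\Omega\cap\Omega'}\|_B-2\sqrt{\pen(\Omega')}\Big)_+.
\end{gather*}
Let $\hat\Omega$ minimize $\hat A+2\sqrt{\pen}$ over $\M_n$, and let $\tilde H=\hat H_{\hat\Omega}$. This defines $\tilde f$ and $\tilde F$.

\subsection{Estimation of $\Pi$}
Let $z_n=\ln\ln n$, $\check f=\hat f_{[-z_n,z_n]}$ and $\hat f_0=\frac12\min_B\check f$. If $\hat f_0\le0$, put $\tilde\Pi=0$. Otherwise $\tilde\Pi(x,y)$ is the point of $[0,z_n]$ nearest to
\[
\frac{\tilde F(x,y)}{\max(\tilde f(x),\hat f_0)}.
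\]
None of $\Delta,R,A,L,f_0,M$ is used.

\section{Results}

We begin with two oracle inequalities. Put
\[
D_H(\Omega)=\sum_k\Big(\int_{C_k\setminus\Omega}|H^*|\Big)^2,\qquad
\mathcal R_n(H)=\min_{\Omega\in\M_n}\{D_H(\Omega)+\pen(\Omega)\}.
\]
Note that $D_H(\Omega)\le(2\pi)^d\|H-H_\Omega\|^2$.

\begin{thm}\label{oracle}
Assume A1--A3. There are constants $\kappa_0=\kappa_0(q,B)$ and $C=C(q,B,M)$ such that, for $\kappa\ge\kappa_0$ and $H\in\{f,F\}$,
\[
\E\|\tilde H-H\|_B^2\le C\,\mathcal R_n(H).
\]
\end{thm}

From now on $\kappa\ge\kappa_0$ is fixed.

\begin{thm}\label{quot}
Assume A1--A3. Suppose that $f^*$ is integrable, $f\ge f_0>0$ on $B$, and $\Pi$ is bounded on $B^2$. Then, for $n$ large enough,
\[
\E\|\tilde\Pi-\Pi\|_B^2\lesssim\mathcal R_n(F)+\mathcal R_n(f).
\]
The constant and the threshold on $n$ are uniform on $\C$.
\end{thm}

To state the rates when $(R,s)\ne(0,0)$, let $m$ solve
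\[
2Am^R+2bm^s=\ln n\quad\text{if }R\le s,\qquad 4Am^R+4bm^s=\ln n\quad\text{if }R>s.
\]
Thus $m\asymp(\ln n)^{1/\max(R,s)}$. Let $\ell=1$ if $s\le1$ and $\ell=m^{s-1}$ if $s>1$. Let $\vartheta=A/(A+b)$ and $\nu=2\gamma-2\Delta b/A$. Define $\rho_n$ and $\phi_n$ as follows.
\begin{itemize}
\item If $R=s=0$: $\quad\rho_n=\phi_n=(\ln n/n)^{2\Delta/(2\Delta+2\gamma+1)}$.
\item If $R<s$: $\quad\rho_n=m^{-2\Delta}e^{-2Am^R}$ and $\phi_n=m^{-(R-1)_+}\rho_n$.
\item If $R=s>0$:
\[
\rho_n=\Big(\frac{m^{1-s+\nu}}n\int_1^mu^\nu du\Big)^{\vartheta},\qquad
\phi_n=\ell^{\vartheta-1}\max\Big\{\rho_n,\Big(\frac{m^{s+\nu+\nu_+}}{n\ell^2}\Big)^\vartheta\Big\}.
\]
\item If $R>s$:
\[
\rho_n=\frac{m^{4\gamma+2-3s/2}e^{4bm^s}}n,\qquad
\phi_n=\max\Big\{\rho_n,\frac{m^{4\gamma+s}e^{4bm^s}}{n\ell^2}\Big\}.
\]
\end{itemize}
The two sequences always agree up to a power of $\ln n$.

\begin{cor}\label{rates}
Under A1, $\sup_\C\E\|\tilde\Pi-\Pi\|_B^2\lesssim\phi_n$ for all values of the parameters.
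\end{cor}

When exactly one of $R$ and $s$ vanishes, $\phi_n$ is the rate of \cite{L1}. In every other case it is smaller by more than any power of $\ln n$. For $R=s$ the gain is the power of $n$ given in the introduction. For $0<R<s$, the cut-off $m\sim(\ln n/2b)^{1/s}$ replaces $(\ln n/4b)^{1/s}$ in the bias $e^{-2Am^R}$. For $R>s>0$, the cut-off in the variance $e^{4bm^s}/n$ is divided by $2^{1/R}$.

The main theorem says how far one can go. Let
\[
\psi_n=\inf_{\hat\Pi}\sup_\C\E\|\hat\Pi-\Pi\|_B^2,
\]
where the infimum is over all estimators based on $Y_1,\dots,Y_{n+1}$.

\begin{thm}\label{minimax}
Assume A1 and A4, and let $f_0$ be small enough in terms of $B,\Delta,R,A,L$.
\begin{enumerate}
\item[(a)] For all parameters, $\inf_{\hat F}\sup_\C\E\|\hat F-F\|^2\asymp\rho_n$.
\item[(b)] If $s\le1$, then $\psi_n\asymp\rho_n$. If $R<s$, then $\psi_n\asymp m^{-(R-1)_+}\rho_n$.
\item[(c)] If $q^*(u)=e^{-bu^2}$, $R=2$ and $\Delta\ge0$, then
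\[
\psi_n\asymp n^{-\frac A{A+b}}(\ln n)^{-\frac{A+(\Delta+1/2)b}{A+b}}.
\]
\item[(d)] If $R\ge s>1$, then $\rho_n(\ln n)^{-C}\lesssim\psi_n\lesssim\rho_n$ for some $C$.
\end{enumerate}
The upper bounds need neither A4 nor the restriction on $f_0$.
\end{thm}

Some restriction on $f_0$ is needed for $\C$ to be nonempty. The factors $m^{-(R-1)_+}$ and $\ell$ appear because the loss is local; similar factors occur in the pointwise bounds of \cite{BT}. We have not found the exact power of $\ln n$ in (d), apart from case (c).

It follows that $\tilde\Pi$ attains the minimax rate with no loss in each of these cases:
\begin{itemize}
\item $R<s$;
\item $R>s$ and $s\le4/5$;
\item $R=s\le1/2$;
\item $1/2<R=s\le1$ and $\nu\ge2s-2$.
\end{itemize}
In particular, for $s\le1/2$ it is minimax on all the classes at once. In the other cases with $s\le1$ we have $\phi_n/\psi_n\to\infty$, and the next result shows that this loss cannot be avoided.

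\begin{thm}\label{price}
Let $R\ge s>0$. Suppose that $s\le1$, or that $R=s$ and $\nu\le0$. Let $\C'$ and $\rho_n'$ correspond to some $A'>A$, and let the assumptions of Theorem \ref{minimax} hold for both classes. If an estimator satisfies $\sup_{\C'}\E\|\hat\Pi-\Pi\|_B^2\lesssim\rho_n'(\ln n)^C$ for some $C$, then
\[
\sup_\C\E\|\hat\Pi-\Pi\|_B^2\gtrsim\phi_n.
\]
\end{thm}

So $\tilde\Pi$ has the best adaptive rate whenever $s\le1$ or $R<s$. The same is true in the Gaussian case (c), where $\phi_n\asymp(\ln n)^\vartheta\psi_n$. A loss of this kind was found by Tsybakov \cite{T00} in a severely ill-posed sequence model.

\section{Examples}

We return to the three models of \cite{L1}.

\subsection{Autoregressive process}
Let $X_{i+1}=\alpha X_i+\eta_{i+1}$, with $|\alpha|<1$ and Gaussian innovations of variance $\sigma^2$. Then $|F^*(u,v)|^2\le\exp(-\sigma^2(u^2+v^2)/(1+|\alpha|))$. We may take $R=2$, $2A=\sigma^2/(1+|\alpha|)$ and $\Delta=-1$. For a Gaussian noise of variance $\varsigma^2$, Corollary \ref{rates} gives, up to logarithms,
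\[
n^{-\frac{\sigma^2}{\sigma^2+(1+|\alpha|)\varsigma^2}}\quad\text{instead of}\quad n^{-\frac{\sigma^2}{\sigma^2+2\varsigma^2}}.
\]

\subsection{Cox--Ingersoll--Ross process}
For the sampled process of dimension $k\ge3$, the formula for $F^*$ in \cite[Section 5.2]{L1} gives $|F^*(u,v)|^2\asymp(\la u\la v)^{-k}$. The smoothness is therefore of product type, and any $\Delta\in(1/2,(k-1)/2)$ is allowed. For $B\subset(0,\infty)$ and an ordinary smooth noise, $\tilde\Pi$ attains every exponent below $(k-1)/(k+2\gamma)$. The exponent in \cite{L1} is $(k-1)/(k+4\gamma+1)$.

\subsection{Stochastic volatility}
Take the autoregressive chain above with a $\ln\chi_1^2$ noise, so that $s=1$, $\gamma=0$ and $b=\pi/2$. Then
\[
\E\|\tilde\Pi-\Pi\|_B^2\lesssim\frac{\sqrt{\ln n}}n\exp\Big(\frac\pi\sigma\sqrt{2(1+|\alpha|)\ln n}\Big).
\]
A square $[-t,t]^2$ balances $e^{-\sigma^2t^2}$ against $e^{2\pi t}/n$, which gives $4$ in place of $2(1+|\alpha|)$. (This factor seems to have been dropped in the display of \cite[Section 5.3]{L1}.)

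\section{Proofs}

Below, $c$ and $C$ are positive constants, $\Lambda$ is a sufficiently large constant and $\epsilon$ a sufficiently small one. Lemmas \ref{local}--\ref{hmm} are in Section \ref{tech}.

\subsection{Proof of Theorem \ref{oracle}}
Let
\[
\zeta=\max_{\Omega\in\M_n}\big(\|\hat H_\Omega-H_\Omega\|_B-\sqrt{\pen(\Omega)}\big)_+,
\]
and fix $\Omega\in\M_n$. By Lemma \ref{local}, $\|H_{\Omega'\setminus\Omega}\|_B$ and $\|H-H_\Omega\|_B$ are at most $\delta=(C_BD_H(\Omega))^{1/2}$. Since $\pen$ is increasing, $\hat A(\Omega)\le\delta+2\zeta$. Passing through $\hat H_{\Omega\cap\hat\Omega}$ and $\hat H_\Omega$, we get
\begin{align*}
\|\tilde H-H\|_B&\le\hat A(\Omega)+2\sqrt{\pen(\hat\Omega)}+\hat A(\hat\Omega)+2\sqrt{\pen(\Omega)}+\|\hat H_\Omega-H\|_B\\
&\le3\delta+5\sqrt{\pen(\Omega)}+5\zeta.
\end{align*}
As $\pen\gtrsim1/n$, it remains to show that $\E\zeta^2\lesssim1/n$.

\emph{Size of staircases.} Suppose that $s=0$ and let $N=\sup_{\xi\in\Omega}\prod_j\la{\xi_j}$. With any point $\xi$, the set $\Omega$ contains the box $\prod_j[-|\xi_j|,|\xi_j|]$, and $I_0=(-1,1)$. Hence
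\begin{equation}\label{size0}
2^J\lesssim N\lesssim4^J,\qquad W\lesssim N^{2\gamma},\qquad N^{2\gamma+1}\lesssim V\lesssim N^{2\gamma+1}\ln(2N),
\end{equation}
and $\Omega$ meets $O(N\ln(2N))$ cubes $C_k$. If $s>0$, then $\Omega\subset[-J^{1/s},J^{1/s}]^d$ and $\Omega$ contains a block with an index $J-1$. In both cases $e^{cJ}\lesssim V\lesssim e^{CJ}$. Consequently $J\lesssim\ln n$ on $\M_n$, and the union $U_n$ of all elements of $\M_n$ has volume $O(n)$. Finally, at most $\binom{2j}j\le4^j$ staircases have $J=j$.

\emph{The noise.} As in \cite{L1}, we condition on the chain, and write $\E_X$ for the conditional expectation. Let $T$ be real and supported in $B^d$, with $\|T\|\le1$. Put $T_k=\sup_{C_k}|T^*|$ and $g_k=\sup_{k+[-1,1]^d}|Q|$. Since $|\E_Xe^{-i\xi\cdot\Y_i}|=|Q(\xi)|$,
\begin{align*}
\E_X\langle T,K_\Omega(\cdot-\Y_i)\rangle^2
&\le\int_\Omega\int_\Omega\frac{|T^*(\xi)T^*(\xi')|\,|Q(\xi-\xi')|}{|Q(\xi)Q(\xi')|}d\xi d\xi'\\
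&\le\sum_{k,k'}T_kT_{k'}a_ka_{k'}g_{k-k'}
\le C_BW\sup_k\sum_{k':a_{k'}>0}g_{k-k'},
\end{align*}
by Schur's test and Lemma \ref{local}. Let $\bar v$ be the minimum of this bound and $V$. As $\|K_\Omega\|^2\le V$, it also bounds the left side.

If $s>0$, then $g$ is summable and $\bar v\lesssim W$. If $s=0$, then $g$ is $r$-summable for some $1<r<\infty$. H\"older's inequality and \eqref{size0} then give $J\bar v\lesssim N^{2\gamma}(N\ln (2N))^{1-1/r}\ln(2N)\lesssim V$. In both cases $J\bar v\lesssim V+JW$.

Given the chain, the $\Y_i$ of the same parity are independent. Apply Lemma \ref{tala} in $L^2(B^d)$ to each parity. With probability at least $1-2e^{-x}$,
\[
\|\hat H_\Omega-\E_X\hat H_\Omega\|_B\le C\big(\sqrt{V/n}+\sqrt{\bar vx/n}+x\sqrt V/n\big).
\]
Take $x=\Lambda J+y$ with $y\geq0$. If $\kappa_0$ is large in terms of $\Lambda$, $q$ and $B$, the right side is at most $\frac12\sqrt{\pen(\Omega)}+C(\sqrt y+y)\sqrt{V/n}$. Integrating in $y$ and summing over $\Omega$,
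\[
\sum_{\Omega\in\M_n}\E\Big(\|\hat H_\Omega-\E_X\hat H_\Omega\|_B-\tfrac12\sqrt{\pen(\Omega)}\Big)_+^2\lesssim\frac1n\sum_{j\ge1}4^je^{(C-\Lambda)j}\lesssim\frac1n.
\]

\emph{The chain.} Let $Z(\xi)=n^{-1/2}\sum_{i\le n}(e^{-i\xi\cdot\X_i}-H^*(\xi))$. For all $\Omega\in\M_n$,
\[
\|\E_X\hat H_\Omega-H_\Omega\|\le\frac{\|Z\mathbf 1_\Omega\|}{\sqrt n}\le\sqrt{\frac Vn}+\frac1{\sqrt n}\Big(\int_{U_n}(|Z|-|Q|^{-1})_+^2\Big)^{1/2}.
\]
The first term is at most $\frac12\sqrt{\pen(\Omega)}$ if $\kappa\ge4$. By Lemma \ref{mix}, $\E(|Z|-|Q|^{-1})_+^2\lesssim|Q|^{r-2}+1/n$ for each $r>2$. Choose $r$ such that $|Q|^{r-2}$ is integrable. The integral over $U_n$ then has bounded expectation, and $\E\zeta^2\lesssim1/n$. \qed

\subsection{Proof of Theorem \ref{quot}}
If $f_0/4\le c\le\min_Bf$ and $g=\max(\tilde f,c)$, then $|g-f|\le|\tilde f-f|$ on $B$. Hence, on $B^2$,
\begin{equation}\label{ratio}
|\tilde F/g-\Pi|\le\frac4{f_0}\big(|\tilde F-F|+\Pi\,|\tilde f-f|\big).
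\end{equation}
On the event $E=\{\|\check f-f\|_\infty\le f_0/2\}$ we may take $c=\hat f_0$. Projection on $[0,z_n]$ reduces the error as soon as $z_n\ge\sup_{B^2}\Pi$. Theorem \ref{oracle} therefore bounds the risk on $E$.

For large $n$, $\|\E\check f-f\|_\infty\le\int_{|u|>z_n}|f^*|\le f_0/4$. By Fourier inversion, Minkowski's inequality and the third moment bound of Lemma \ref{mix},
\[
\P(E^c)\lesssim n^{-3/2}\Big(\int_{-z_n}^{z_n}|q^*|^{-1}\Big)^3=n^{-3/2+o(1)}.
\]
The loss is at most $|B|^2z_n^2$, so $E^c$ contributes $O(1/n)$.

Finally, $1/\omega$ is integrable. By Cauchy--Schwarz, $F$ is uniformly bounded on $\C$ and the tails of $f^*$ are uniformly small. This gives the uniformity. \qed

\subsection{Proof of Corollary \ref{rates}}
For $d=2$ put
\[
D(\Omega)=\sup_k\int_{C_k\setminus\Omega}\frac1w,\qquad\bar D(\Omega)=\sup_{\Omega^c}\frac1w\ \ge D(\Omega).
\]
On $\C$ we have $D_F\le LD$ and $\|F-F_\Omega\|^2\le L\bar D$.

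The section $\Omega_1=\{u:(u,0)\in\Omega\}$ is a staircase, with $\Omega_1\times I_0\subset\Omega$ and $\Omega_1^c\times\R\subset\Omega^c$. Its values of $V,W,J$ are therefore at most those of $\Omega$. For the same reason, $D_f(\Omega_1)\lesssim D(\Omega)$ and $\|f-f_{\Omega_1}\|^2\lesssim\bar D(\Omega)$. Since $\phi_n\to0$, the corollary follows from Theorem \ref{quot} and the second assertion below.

\begin{prop}\label{bv}
There is a staircase with $\bar D+V/n\lesssim\rho_n$, and there is one with $D+\pen\lesssim\phi_n$.
\end{prop}

\begin{proof}
Write $[E]$ for the smallest staircase containing $E$. By symmetry we may compute in the sector $0\le v\le u$.

\emph{Case $s=0$.} Here $\pen\asymp V/n$ by \eqref{size0}. If $R=0$, take $[\{\la u\la v\le N\}]$ with $N=(n/\ln n)^{1/(2\Delta+2\gamma+1)}$. Then $\bar D\lesssim N^{-2\Delta}$ and $V\lesssim N^{2\gamma+1}\ln N$. If $R>0$, take $[\{|u|,|v|\le\Lambda m\}]$. Then $\bar D\le1/n$ and $V\lesssim m^{4\gamma+2}$.

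\emph{Case $R<s$.} Let $r=(|u|^s+|v|^s)^{1/s}$, $t^s=m^s-\Lambda\ln m$ and $\Omega=[\{r\le t\}]$. On $\Omega$ we have $r^s\le t^s+2$, so
\[
(V+JW)/n\lesssim m^{C-2b\Lambda}e^{-2Am^R}\lesssim\phi_n.
\]
In the sector, $u\asymp r$ and, if $R>0$, $u^R+v^R\ge r^R+(1-R/s)v^R$. Hence $1/w\lesssim r^{-2\Delta}e^{-2Ar^R}$ for $r\ge1$; this is also clear if $R=0$. Since $t^R=m^R+o(1)$, we get $\bar D\lesssim\rho_n$.

If $R>1$, cut $\{r>t\}$ into layers of width $t^{1-R}$ in $r$. Each layer meets a unit square in an area $O(t^{1-R})$, and $1/w\lesssim e^{-cj}\rho_n$ on the $j$th layer. Thus $D\lesssim m^{1-R}\rho_n$.

\emph{Case $R=s>0$.} After modifying $\omega$ on a compact set, we may assume that it is nondecreasing in $|u|$. Let $\ln N\asymp\ln n$ and $\Omega=[\{w\le N\}]$. Since $w$ varies by a bounded factor on each block, $\Omega\subset\{w\le CN\}$. Moreover
\begin{equation}\label{Qw}
|Q(u,v)|^{-2}\asymp w(u,v)^{b/A}(\la u\la v)^\nu.
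\end{equation}
The set $\{w\le\sqrt N\}$ contributes negligibly to $V$ and $W$. Cut the rest of the sector into the layers $\{e^jN<w\le e^{j+1}N\}$. On such a layer $u^s\asymp\ln N+j$. Its horizontal sections have length $O(u^{1-s})$, because $(\ln\omega)'(u)\asymp u^{s-1}$ for large $u$. In particular it meets a unit square in an area $O(1/\ell)$. Summing geometric series in $j$,
\begin{gather*}
\bar D\lesssim\frac1N,\qquad D\lesssim\frac1{N\ell},\qquad J\lesssim m^s,\\
V\lesssim N^{b/A}m^{1-s+\nu}\int_1^mv^\nu dv,\qquad W\lesssim N^{b/A}m^{\nu+\nu_+}\ell^{-2}.
\end{gather*}
Take $N=1/\rho_n$ for the first assertion and $N=1/(\ell\phi_n)$ for the second.

\emph{Case $R>s>0$.} Let $t^R=m^R+\Lambda\ln m$ and $\Omega=[\{|u|^R+|v|^R\le2t^R\}]$. Then
\[
\bar D\lesssim m^{C-4A\Lambda}e^{4bm^s}/n\lesssim\rho_n.
\]
Put $x=|u|^s$, $y=|v|^s$ and $r=R/s>1$. As $t^s=m^s+o(1)$, on $\Omega$ we have
\[
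\frac{x+y}2+c\,\frac{(x-y)^2}{x+y}\le\Big(\frac{x^r+y^r}2\Big)^{1/r}\le m^s+2.
\]
The part where $x+y\le(2-\epsilon)m^s$ is negligible. On the rest, $u\asymp v\asymp m$, so $|Q|^{-2}\asymp m^{4\gamma}e^{2b(x+y)}$ and $du\,dv\asymp m^{2-2s}dx\,dy$. Integrating in $x+y$ and then in $x-y$,
\[
V\lesssim m^{4\gamma+2-2s}e^{4bm^s}\int e^{-cz^2/m^s}dz\lesssim n\rho_n.
\]
Integrating in $u$ on a unit square gives $a_k\lesssim m^{2\gamma}e^{2bm^s}/\ell$. Since $J\lesssim m^s$, we get $\pen\lesssim\phi_n$.
\end{proof}

\subsection{Proof of Theorem \ref{minimax}: upper bounds}
By Lemma \ref{mix} and Plancherel's formula, $\E\|\hat H_\Omega-H_\Omega\|^2\lesssim V(\Omega)/n$. With the first staircase of Proposition \ref{bv}, both $\hat F_\Omega$ and $\hat f_{\Omega_1}$ have risk $O(\rho_n)$. By the argument of \eqref{ratio}, so does $\hat F_\Omega/\max(\hat f_{\Omega_1},f_0)$ on $B^2$. Together with Corollary \ref{rates}, this gives the upper bounds in (a), (b) and (d).

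For (c) we add a negative rim to the circular cut-off, which flattens the kernel. Let $\chi=\mathbf1_{(-\infty,0]}-(e^b-1)^{-1}\mathbf1_{(0,1]}$, so that $\int\chi(t)e^{bt}dt=0$. For large $T$, define $K$ by $K^*(\xi)=\chi(|\xi|^2-T)e^{b|\xi|^2}$. Then
\[
4\pi K(y)=\int_0^{T+1}\chi(t-T)e^{bt}\mathrm J_0(\sqrt t\,|y|)dt.
\]
The Bessel functions satisfy $|\mathrm J_0(z)|+|\mathrm J_1(z)|\lesssim z^{-1/2}$. So $|K(y)|\lesssim e^{bT}/\sqrt T$ when $|y|\ge\sqrt T$.

For $|y|\le\sqrt T$, let $\Psi(t)=\int_{-\infty}^t\chi(z-T)e^{bz}dz$. We have $0\le\Psi(t)\le e^{bt}/b$ and $\Psi(T+1)=0$. Integration by parts gives
\[
|K(y)|\lesssim1+\int_0^{T+1}e^{bt}|y|^{1/2}t^{-3/4}dt\lesssim e^{bT}/\sqrt T.
\]
By Lemma \ref{mix}, $\hat F=n^{-1}\sum_iK(\cdot-\Y_i)$ thus has pointwise variance $O(e^{2bT}/(nT))$.

Since $\Delta\ge0$, we have $1/w\le|\xi|^{-2\Delta}e^{-2A|\xi|^2}$. Lemma \ref{local} and layers of width $T^{-1/2}$ then give
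\[
\|\E\hat F-F\|_B^2\lesssim T^{-\Delta-1/2}e^{-2AT}.
\]
The same two bounds hold for $\hat f_{[-\sqrt T,\sqrt T]}$, whose kernel is at most $\int_{|u|\le\sqrt T}e^{bu^2}du$. Choose $T\asymp\ln n$ so that the bounds are equal, and form the quotient as above. This gives the rate in (c). \qed

\subsection{Proof of Theorem \ref{minimax}: lower bounds}

\subsubsection*{Building blocks}
Fix $\sigma_0\in(0,1/2]$ such that $\int_{-\sigma_0}^{\sigma_0}\omega\le\min(L,\sqrt{L/2})$, and define $\varphi$ by $\varphi^*(u)=(1-|u|/\sigma_0)_+e^{-u^2}$. This is a Fej\'er density convolved with a Gaussian one, so $\varphi(x)\gtrsim\la x^{-2}$. Our restriction on $f_0$ is $f_0\le\frac13\min_B\varphi$.

For $\lambda\ge1$ and $t\in\R$ put $\varphi_\lambda=\lambda^{-1}\varphi(\cdot/\lambda)$ and
\[
f=\tfrac13\big(\varphi+\varphi_\lambda+\varphi_\lambda(\cdot-t)\big),\qquad p=f*q.
\]
We use the chains with $F=f\otimes f+G$, where $G$ has zero marginals, and write $\P_G$ and $\Pi_G$ for the law of the observations and the transition density. The transform $G^*$ will vanish on $[-\sigma_0,\sigma_0]^2$. For large $n$, such a chain belongs to $\C$ provided that
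\begin{equation}\label{member}
\eta:=\sup\frac{|G|}{f\otimes f}\to0,\qquad\iint w|G^*|^2\le L/2.
\end{equation}
Indeed $\Pi_G(x,\cdot)\ge(1-\eta)f$, so that $\beta_k\le\eta^k$.

For $u\ge u_1=u_0+1$, let $e_u(x)=\varphi_\lambda(x)\cos(ux)$ and
\[
\bar q(u)=\sup_{|z-u|\le1/(2\lambda)}\big\{|q^*(z)|+\lambda^{-1}|(e^{itz}q^*(z))'|\big\}.
\]
Then $\int e_u=0$, $|e_u|\le3f$ and $\|e_u\|^2\asymp1/\lambda$. The transform $e_u^*$ is supported within $1/(2\lambda)$ of $\pm u$, is bounded by $1$, and has Lipschitz constant $O(\lambda)$. For frequencies that are $1/\lambda$ apart,
\begin{equation}\label{bessel}
\int\frac{(\sum c_ue_u)^2}f\lesssim\sum c_u^2,\qquad\int\frac{(\sum c_ue_u*q)^2}p\lesssim\sum c_u^2\,\bar q(u)^2.
\end{equation}
The first bound holds because the cosines are orthogonal in $L^2(\varphi_\lambda)$. For the second, $1/p(y)\lesssim\lambda+(y-t)^2/\lambda$, whence
\[
\int\frac{g^2}p\lesssim\int\lambda|g^*(z)|^2+\lambda^{-1}|(e^{itz}g^*(z))'|^2\,dz,
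\]
and the supports of the $e_u^*$ do not overlap.

We take $t=0$ if $R=s$. Otherwise all the frequencies $u$ used below lie well inside one interval $[m'/2,2m']$, and we take $t=t_{m'}$. The letter $c_0$ denotes a small constant, on which the implied constants in the estimates do not depend.

\subsubsection*{Hypercubes}
Let $\lambda=\ell$, and fix a multiple $\tau\ge1$ of $2\pi/|B|$. Let $S$ be a finite subset of $(\tau/\ell)\mathbb N^2$, with projections $U$ and $U'$ on the two axes. All coordinates will be at least $u_1$, and $O(m)$ if $s>0$. By A1 and A4, $\bar q\lesssim|q^*|$ on $U\cup U'$. Put $\Sigma=n^{-1}\sum_S|Q|^{-2}$. We shall choose $S$ so that
\begin{enumerate}
\item[(i)] $\Sigma\asymp\ell^2\rho_n$ and $|S|\Sigma\to0$;
\item[(ii)] $\rho_nw\lesssim1$ on $S+[-1/\ell,1/\ell]^2$;
\item[(iii)] $n|U|\,\Sigma^2\max_U|q^*|^2\max_{U'}|q^*|^2\to0$.
\end{enumerate}
For $\theta\in\{0,1\}^S$ let
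\[
G_\theta=\sum_{(u,v)\in S}\theta_{uv}c_{uv}\,e_u\otimes e_v,\qquad c_{uv}^2=\frac{c_0}{n|Q(u,v)|^2}.
\]
Then $\eta\le9(c_0|S|\Sigma)^{1/2}\to0$ and $\iint w|G_\theta^*|^2\lesssim c_0$, so \eqref{member} holds.

The bounds \eqref{bessel} pass to tensor products. With the notation of Lemma \ref{hmm}, they give
\[
\alpha_1(G_\theta)^2\lesssim\Sigma\max_U|q^*|^2,\qquad\alpha_2(G_\theta)^2\lesssim|U|\,\Sigma\max_{U'}|q^*|^2,
\]
where the second uses $|e_u|\le3f$ and Cauchy--Schwarz over $U$. They also give $n\alpha_0(G_\theta-G_{\theta'})^2\lesssim c_0$ when $\theta$ and $\theta'$ differ in one coordinate. By Lemma \ref{hmm} and (iii), both $\P_{G_\theta}$ and $\P_{G_{\theta'}}$ have divergence at most $Cc_0+o(1)$ from $\bar\P_{G_{\theta'}}$. By Pinsker's inequality, their total variation distance is at most $1/2$.

The $e_u\otimes e_v$ are orthogonal, with squared norms of order $\ell^{-2}$. Assouad's lemma \cite[Section 2.7]{T09}, applied coordinate by coordinate, bounds the risk for $F$ below by a multiple of $\Sigma/\ell^2\asymp\rho_n$.

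If $s\le1$, then $\ell=1$, and
\[
\frac{f(x)(\Pi_{G_\theta}(x,y)-f(y))}{\varphi(x)\varphi(y)}=\sum_S\theta_{uv}c_{uv}\cos(ux)\cos(vy).
\]
The factor $f(x)/(\varphi(x)\varphi(y))$ is bounded on $B^2$, and these products of cosines are orthogonal on $B^2$ by the choice of $\tau$. The same argument therefore gives $\psi_n\gtrsim\rho_n$.

We now choose $S$ when $R\ge s$. In each case it consists of the lattice points of the region described.

\emph{Case $R=s=0$.} With $N$ as in Proposition \ref{bv}, take $u_1\le u\le N^\epsilon$ and $N\le uv\le2N$. Then $|S|\asymp N\ln N$ and $\Sigma\asymp N^{-2\Delta}$. The quantity in (iii) is $O(N^{1-2\Delta+\epsilon(1+2\gamma)}\ln N)$. Since $\Delta>1/2$, (i)--(iii) hold.

\emph{Case $R>s=0$.} Take $[\epsilon m,\frac32\epsilon m]^2$. There $w\le\sqrt n$, while $|S|\asymp m^2$ and $\Sigma\asymp m^{4\gamma+2}/n$. So (i)--(iii) hold.

\emph{Case $R>s>0$.} Take
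\[
m-2\Lambda m^{1-s}\le\frac{u+v}2\le m-\Lambda m^{1-s},\qquad|u-v|\le m^{1-s/2}.
\]
Since $1/\ell\le m^{1-s}$, we have $|S|\asymp\ell^2m^{2-3s/2}$. By Taylor's formula, $u^s+v^s=2m^s+O(1)$ on $S$, which gives (i). On the enlarged set in (ii), $u^R+v^R\le2m^R-m^{R-s}$, so that
\begin{equation}\label{room}
\rho_nw\lesssim m^Ce^{-2Am^{R-s}}.
\end{equation}
Finally (iii) holds because $|S|=n^{o(1)}$ and $\Sigma=n^{-1+o(1)}$.

\emph{Case $R=s>0$.} Let $N=1/\rho_n=n^{\vartheta+o(1)}$. For $u_1\le u\le\epsilon m$, let $v(u)\asymp m$ be the large solution of $w(u,v)=N$, and take $v(u)-\tau m^{1-s}\le v\le v(u)$. Then $w\asymp N$ on the enlarged set, which is (ii). We have $|S|=n^{o(1)}$, and \eqref{Qw} gives
\[
\Sigma\asymp\frac{\ell^2}nN^{b/A}m^{1-s+\nu}\int_1^mu^\nu du=\ell^2\rho_n,
\]
which is (i). Next, $\max_S|Q|^2=Nn^{-1+o(1)}$ and $\min_U|q^*|^2\ge n^{-\epsilon^s+o(1)}$. The quantity in (iii) is thus at most $n^{\epsilon^s-\vartheta+o(1)}$, which tends to $0$.

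\subsubsection*{One point of $S$}
Let $R\ge s>0$, $(u,v)\in S$ and $G=a\,e_u\otimes e_v$ with $a\to0$. Since $\varphi_\ell\gtrsim1/\ell$ on $B$, Lemma \ref{hmm} with $G'=0$ gives
\begin{equation}\label{single}
\KL(\P_G,\P_0)\lesssim na^2|Q(u,v)|^2,\qquad\|\Pi_G-\Pi_0\|_B^2\gtrsim a^2\ell^{-4}.
\end{equation}
Take $a=c_{uv}$ as large as possible, so that $a^2\ge c_0\Sigma/|S|\gtrsim\rho_nm^{-C}$. The two-point method gives the lower bound in (d).

\subsubsection*{One point near an axis}
Let $e_\circ(x)=\varphi(x)\cos x$. Then $\int e_\circ=0$ and $|e_\circ|\le3f$, hence $|e_\circ*q|\le3p$. For $G=a\,e_\circ\otimes e_v$ with $a\to0$, Lemma \ref{hmm} and \eqref{bessel} give
\begin{gather*}
\KL(\P_G,\P_0)\lesssim na^2\bar q(v)^2,\qquad\iint w|G^*|^2\lesssim\frac{a^2}\lambda\sup_{|z-v|\le1/(2\lambda)}\omega(z),\\
\|G\|^2\asymp a^2/\lambda,\qquad\|\Pi_G-\Pi_0\|_B^2\gtrsim a^2/\lambda^2.
\end{gather*}

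If $R<s$, take $\lambda=m^{(R-1)_+}$, $v=(m^s+\Lambda\ln m)^{1/s}+1/\lambda$ and $a^2=c_0\lambda\rho_n$. For $|z-v|\le1/(2\lambda)$ we have $z^R=m^R+O(1)$, so \eqref{member} holds. The divergence is $O(m^{C-2b\Lambda})$ and tends to $0$. The two squared distances are at least of order $\rho_n$ and $\rho_n/\lambda$. This completes the proof of (a) and (b).

If $R=s>0$, take $\lambda=\ell$ and $h\in\{1,m^s\}$. Let $N=(n\ell/(hm^\nu))^\vartheta$, let $v\asymp m$ solve $\omega(v)=N$, and put $a^2=c_0\ell/N$. Then \eqref{member} holds and $\bar q(v)^2\lesssim N^{-b/A}m^{-\nu}$. Hence
\begin{equation}\label{axis}
\KL(\P_G,\P_0)\lesssim c_0h,\qquad\|\Pi_G-\Pi_0\|_B^2\gtrsim\frac{c_0}\ell\Big(\frac{hm^\nu}{n\ell}\Big)^\vartheta.
\end{equation}
In case (c) we have $\ell=m\asymp\sqrt{\ln n}$ and $\nu\vartheta=-2\Delta b/(A+b)$. With $h=1$, the two-point method gives the stated rate. \qed

\subsection{Proof of Theorem \ref{price}}
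We use the two-point argument for adaptation of Lepski \cite{Lep} and Brown and Low \cite{BL}. Choose $\sigma_0$ for the class $\C'$, so that the chain with $G=0$ belongs to both classes. By Theorem \ref{minimax}(b), we may assume when $s\le1$ that $\phi_n$ is given by the second term of its maximum. When $R=s>1$ this holds automatically, up to a constant. When $R=s\le1$ and $\nu>0$ we have $\phi_n\asymp\rho_n$, and there is nothing to prove.

If $R=s$ and $\nu\le0$, use \eqref{axis} with $h=m^s$. If $R>s$, use \eqref{single} with $a^2=m^sc_{uv}^2$; then \eqref{member} follows from \eqref{room}. In both cases we obtain a chain in $\C$ with
\[
\KL(\P_G,\P_0)\le Cc_0m^s,\qquad\delta^2:=\|\Pi_G-\Pi_0\|_B^2\gtrsim c_0\phi_n.
\]
Since $A'>A$, we have $\rho_n'\le e^{-2c_1m^s}\phi_n$ for large $n$, with some $c_1>0$. Let $E=\{\|\hat\Pi-\Pi_0\|_B\ge\delta/2\}$. By Markov's inequality, $\P_0(E)\le e^{-c_1m^s}$ for large $n$. Therefore
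\[
\P_G(E)\le\frac{\KL(\P_G,\P_0)+\ln2}{\ln(1/\P_0(E))}\le\frac12
\]
if $c_0$ is small. On $E^c$ we have $\|\hat\Pi-\Pi_G\|_B\ge\delta/2$, so the risk at $G$ is at least $\delta^2/8$. \qed

\subsection{Technical Lemmas}\label{tech}

\begin{lem}\label{local}
There is a constant $C_B$ such that $\sum_k\sup_{C_k}|T^*|^2\le C_B\|T\|^2$ for all $T$ supported in $B^d$, and $\|H\|_B^2\le C_B\sum_k(\int_{C_k}|H^*|)^2$ for all $H\in L^2(\R^d)$.
\end{lem}

\begin{proof}
By Sobolev's embedding on each cube, the first sum is at most a constant times $\sum_{|j|\le2}\|\partial^jT^*\|^2$. By Plancherel's formula this is $O(\|T\|^2)$. The second bound follows by duality.
\end{proof}

\begin{lem}\label{mix}
Assume A2 and A3. Let $|g|\le1$ and $Z=n^{-1/2}\sum_{i\le n}(g(\X_i,\Y_i)-\E g(\X_i,\Y_i))$. For all $r,t\ge1$,
\[
\P(|Z|>t)\le C(r,M)\,(t^{-r}+n^{-1}t^{-4}).
\]
In particular $\E|Z|^3\le C(M)$.
\end{lem}

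\begin{proof}
We use the Fuk--Nagaev inequality of Rio \cite[Theorem 6.2 and its bounded case]{Rio}. For bounded centered real variables $\xi_i$ with strong mixing coefficients $O(k^{-a})$, $a>1$, it states that
\[
\P\Big(\Big|\sum_{i\le n}\xi_i\Big|\ge4x\Big)\le4\Big(1+\frac{x^2}{rs_n^2}\Big)^{-r/2}+\frac{Cn}r\Big(\frac rx\Big)^{a+1},
\]
where $s_n^2=\sum_{i,j\le n}|\mathrm{Cov}(\xi_i,\xi_j)|$. The coefficients of $(\X_i,\Y_i)$ are at most $\beta_{k-1}$ for $k\ge2$. So we may take $a=3$, and $s_n^2\lesssim n$. Apply the inequality to the real and imaginary parts of $g$.
\end{proof}

The next statement is Talagrand's inequality in a Hilbert space; it follows from \cite[Theorem 1.1]{KR}.

\begin{lem}\label{tala}
Let $\xi_i$ be finitely many independent centered variables in a separable real Hilbert space. Suppose that $\|\xi_i\|\le a$ and that $\sum_i\E\langle T,\xi_i\rangle^2\le\sigma^2$ for $\|T\|\le1$. Then, with a universal $C$ and for all $x>0$,
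\[
\P\Big(\Big\|\sum_i\xi_i\Big\|>2\Big(\sum_i\E\|\xi_i\|^2\Big)^{1/2}+C(\sigma\sqrt x+ax)\Big)\le e^{-x}.
\]
\end{lem}

For the last lemma, let $f>0$ be a density, $p=f*q$ and $\pi_y(x)=q(y-x)f(x)/p(y)$. Call $G$ admissible if it has zero marginals and $|G|\le\frac12f\otimes f$. Put $\Gamma_G(x,\cdot)=G(x,\cdot)*q/f(x)$. Let $\bar\P_G$ be the law of $n+1$ states of the Markov chain with initial density $p$ and transition density
\[
(y,z)\mapsto p(z)+\int\pi_y(x)\Gamma_G(x,z)dx\ \ge\ p(z)/2.
\]
Note that $\bar\P_0=\P_0$. Define
\begin{gather*}
\alpha_0(G)^2=\iint\frac{((q\otimes q)*G)^2}{p\otimes p},\qquad
\alpha_1(G)^2=\iint\frac{(G(\cdot,z)*q)(y)^2}{p(y)f(z)}dydz,\\
\alpha_2(G)^2=\sup_x\int\frac{\Gamma_G(x,z)^2}{p(z)}dz.
\end{gather*}

\begin{lem}\label{hmm}
If $G$ and $G'$ are admissible, then
\[
\KL(\P_G,\bar\P_{G'})\le4n\big\{\alpha_0(G-G')^2+25\,\alpha_1(G)^2\alpha_2(G)^2\big\}.
\]
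\end{lem}

\begin{proof}
We work under $\P_G$, where each $Y_i$ has density $p$. Let $h=G/(f\otimes f)$. Write $(1+r_i)f$ for the density of $X_i$ given $Y_1,\dots,Y_{i-1}$, and $\mu_i$ for its density given $Y_1,\dots,Y_i$. With $\bar r_i(y)=\int r_i\pi_y$, the filtering equations are
\[
r_1=0,\qquad\mu_i=\pi_{Y_i}\frac{1+r_i}{1+\bar r_i(Y_i)},\qquad r_{i+1}=\int\mu_i(x)h(x,\cdot)dx.
\]
In particular $|r_i|\le1/2$. By Cauchy--Schwarz,
\[
\|\mu_i-\pi_{Y_i}\|_1^2\le\frac{\int r_i^2\pi_{Y_i}}{(1+\bar r_i(Y_i))^2}.
\]
Given the past, $Y_i$ has density $(1+\bar r_i)p$. Hence
\[
\delta_i^2:=\E\|\mu_i-\pi_{Y_i}\|_1^2\le2\,\E\int r_i^2f.
\]
In the formula for $r_{i+1}$, split $\mu_i$ into $\pi_{Y_i}$ and $\mu_i-\pi_{Y_i}$. Minkowski's inequality gives $(\E\int r_{i+1}^2f)^{1/2}\le\alpha_1(G)+\delta_i/2$. Thus $\delta_{i+1}\le\sqrt2\,\alpha_1(G)+\delta_i/\sqrt2$. As $\delta_1=0$, we get $\delta_i\le5\alpha_1(G)$ for all $i$.

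The density of $Y_{i+1}$ given the past is $p+\int\mu_i(x)\Gamma_G(x,\cdot)dx$. It differs from the transition density of $\bar\P_{G'}$ at $Y_i$ by
\[
\int\pi_{Y_i}(x)\Gamma_{G-G'}(x,\cdot)dx+\int(\mu_i-\pi_{Y_i})(x)\Gamma_G(x,\cdot)dx.
\]
In $L^2(1/p)$, the first term has mean square $\alpha_0(G-G')^2$, and the second has mean square at most $\delta_i^2\alpha_2(G)^2$. Bound each conditional Kullback--Leibler divergence by the $\chi^2$ divergence, whose denominator is at least $p/2$. Summing over $i$ by the chain rule gives the result.
\end{proof}

\end{document}
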